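\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Ch}{\hat{\mathcal{C}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}_{g,n}}
\newcommand{\Qr}{\mathcal{Q}_{g,n}[\mathbf{r}]}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\intj}{\int_{z_j^{(2)}}^{z_j^{(1)}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}

\title{On the Goldman Form in the Flat Coordinate\\ and the Monodromy Generating Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

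\begin{abstract}
We give short proofs of the two main theorems of R.~Klimov [\textit{SIGMA} \textbf{19} (2023), 026] on the Schr\"odinger equation with second-order poles on a Riemann surface: the criterion for the monodromy map to be symplectic, and the three-term WKB expansion of its generating function. In the flat coordinate of the quadratic differential the connection matrix is off-diagonal, so the Goldman form becomes a pairing of periods of two Abelian differentials. This gives the criterion directly, including the case of the Bergman projective connection, which the original proof takes as an input.

\medskip\noindent
\textit{2020 Mathematics Subject Classification:} 53D30; 34M45; 34E20
\end{abstract}

\section{Introduction}

By a theorem of Kawai \cite{Kawai}, monodromy of projective structures relates the canonical symplectic form of $T^*\mathcal{M}_g$ to the Goldman form; see \cite{Loustau,Takh} for later proofs. Bertola, Korotkin and Norton \cite{BKN} approached this relation through periods of quadratic differentials, and their method was extended to simple poles in \cite{Kor} and to double poles in \cite{BK}. For double poles, Klimov \cite{Klimov} determined all base projective connections that make the monodromy map symplectic, and computed three terms of the WKB expansion of its generating function. Our purpose is to simplify the proofs of these two results.

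Let $\C$ be a compact Riemann surface of genus $g$ with marked points $z_1,\dots,z_n$, where $2g-2+n>0$. We study the equation
\begin{equation}\label{eq}
\partial^2\phi+\left(\tfrac12 S-Q\right)\phi=0 .
\end{equation}
The projective connection $S$ has at most simple poles at the $z_j$ and depends holomorphically on the point of $\M$. The quadratic differential $Q$ has simple zeroes $x_1,\dots,x_{4g-4+2n}$ and double poles at the $z_j$ with fixed biresidues $r_j^2=\lambda_j(\lambda_j-1)$, $\lambda_j\notin\mathbb{Z}/2$. The pairs $(\C,Q)$ form a space $\Qr$, which is open and dense in an affine bundle over $\M$. Monodromy gives a map
\[
\F_{(S)}\colon\ \Qr\to{\rm CV}_{g,n}[\mathbf m]
\]
to the leaf of the ${\rm PSL}(2,\mathbb C)$ character variety with local eigenvalues $m_j^{\pm1}$, $m_j^2={\rm e}^{4\pi\ii\lambda_j}$. As in \cite{Klimov}, all statements are local in the moduli, $\delta$ is the differential on moduli spaces, and $\dd$ is the differential on the surface.

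The equation $v^2=Q$ defines a double cover $\Ch$ of $\C$, on which $v$ has residues $r_j$, $-r_j$ at the preimages $z_j^{(1)}$, $z_j^{(2)}$ of $z_j$. Choose cycles $a_k^-$, $b_k^-$, $1\le k\le 3g-3+n$, odd under the involution of $\Ch$ and avoiding the poles, whose only nonzero intersections are $a_k^-\circ b_k^-=\frac12$. Let $A_k$, $B_k$ be the corresponding periods of $v$. The homological symplectic form is
\[
\Omega_{\rm hom}=\delta\theta_{\rm hom},\qquad \theta_{\rm hom}=\sum_k(B_k\,\delta A_k-A_k\,\delta B_k).
\]
The Goldman form on ${\rm CV}_{g,n}[\mathbf m]$ is denoted by $\Omega_G$. A Torelli marking of $\C$ determines the canonical bidifferential $B(x,y)$, and the Bergman projective connection $S_B$ is six times its regular part on the diagonal. Finally, a quadratic differential $P$ with at most simple poles at the $z_j$ is a cotangent vector to $\M$. A family of them is thus a 1-form,
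\begin{equation}\label{Theta}
\Theta_{(P)}(X)=\int_\C P(\xi)\,\mu_X(\xi)\,\dd\bar\xi\wedge\dd\xi ,
\end{equation}
where $\mu_X$ is a Beltrami differential representing the tangent vector $X$. We use the same symbol for the pullback of this form to $\Qr$.

The first result is \cite[Theorem~1.2]{Klimov}, which we obtain in the form of an identity.

\begin{Theorem}\label{T1}
For every $S$ one has
\begin{equation}\label{main}
\F_{(S)}^*\Omega_G=-\Omega_{\rm hom}+\tfrac12\,\delta\Theta_{(S-S_B)} .
\end{equation}
In particular, $\F_{(S)}$ is a symplectomorphism, $\F_{(S)}^*\Omega_G=-\Omega_{\rm hom}$, if and only if the $1$-form $\Theta_{(S-S_B)}$ on $\M$ is closed.
\end{Theorem}

The proof in \cite{Klimov} is a reduction to the case $S=S_B$. That case is quoted from \cite{BK} and rests on the computation in \cite{BKN} of Poisson brackets between values of the potential, and then between monodromy matrices. The reduction uses a bilinear identity for differentials with jumps, a cancellation of residues in every order of a perturbation series, special coordinates on $\M$, and connectedness of the stratum. We need none of these steps. We insert the first-order system of \cite{BKN,BK} into the cup-product formula for $\Omega_G$ and observe that the singular points contribute nothing (Proposition~\ref{key}). The cup product was evaluated for second-order equations, in other parametrizations, by Iwasaki \cite{Iwasaki} and Takhtajan \cite{Takh}.

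For the second result let $Q$ be free of saddle trajectories. Its horizontal foliation defines homological shear coordinates $\rho_l$, recalled in Section~\ref{s41}, in which \cite{BK}
\begin{equation}\label{shear}
\Omega_G=-\delta\theta_G,\qquad
\theta_G=\sum_k\big(\rho_{b_k^-}\,\delta\rho_{a_k^-}-\rho_{a_k^-}\,\delta\rho_{b_k^-}\big).
\end{equation}
Let $Q_1$ be a quadratic differential with at most simple poles at the $z_j$, depending holomorphically on the point of $\M$, and consider
\begin{equation}\label{eqh}
\partial^2\phi+\left(\frac12S_B-\frac{Q_1}{\hbar}-\frac{Q}{\hbar^2}\right)\phi=0
\end{equation}
for those $\hbar>0$ for which $\mathbf r/\hbar$ is non-resonant. When the monodromy map is symplectic, its generating function is defined, up to a constant depending on $\hbar$, by
\[
\delta\mathcal G_B(\hbar)=\F_{(S_B-2Q_1/\hbar)}^*\theta_G-\hbar^{-2}\theta_{\rm hom}.
\]
We regard it as a function of $(\C,Q)\in\Qr$. Put
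\[
S_v=\Big\{\int^x v,\xi\Big\}(\dd\xi)^2,\qquad q=\frac{S_B-S_v}{2v^2},
\]
where the braces denote the Schwarzian derivative, and let $\tau_B$ be the Bergman tau-function on $\Qr$, see \eqref{tau}. Contours from $z_j^{(2)}$ to $z_j^{(1)}$ avoid the branch points and have zero intersection with all $a_k^-$, $b_k^-$. The next statement is \cite[Theorem~1.4]{Klimov}.

\begin{Theorem}\label{T2}
The monodromy map $\F_{(S_B-2Q_1/\hbar)}\colon\mathcal Q_{g,n}[\mathbf r/\hbar]\to{\rm CV}_{g,n}[\mathbf m(\hbar)]$ of \eqref{eqh} is a symplectomorphism if and only if $\Theta_{(Q_1)}$ is closed. In that case write $\Theta_{(Q_1)}=\delta\hat G_{(Q_1)}$ locally on $\M$. Then, as $\hbar\to0^+$, locally uniformly in the saddle-free pair $(\C,Q)$,
\[
\mathcal G_B(\hbar)=\frac{G_{-1}}{\hbar}+G_0+G_1\hbar+O\big(\hbar^2\big),
\]
where
\begin{align*}
G_{-1}={}&\hat G_{(Q_1)}+\sum_{j=1}^n\frac{\pi\ii r_j}{2}\intj\frac{Q_1}{v},\\
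G_0={}&-12\pi\ii\log\tau_B-\sum_{j=1}^n\frac{\pi\ii r_j}{2}\intj\bigg(qv+\frac{v}{4r_j^2}\bigg)
+\sum_{j=1}^n\pi\ii r_j\binom{\frac12}{2}\intj\frac{Q_1^2}{v^3},\\
G_1={}&-\sum_{i=1}^{4g-4+2n}\frac{5\pi\ii}{72}\res_{x_i}\bigg(\frac{Q_1/v}{\int_{x_i}^xv}\bigg)
+\sum_{j=1}^n\frac{\pi\ii r_j}{4}\intj q\frac{Q_1}{v}\\
&+\sum_{j=1}^n\frac{\pi\ii}{16r_j}\intj\frac{Q_1}{v}
+\sum_{j=1}^n\pi\ii r_j\binom{\frac12}{3}\intj\frac{Q_1^3}{v^5}.
\end{align*}
\end{Theorem}

\begin{Remark}
The normalization \eqref{Theta} agrees with the period formula for $\Theta$ in \cite[Corollary~3.9]{Klimov}, and it is the one for which $G_{-1}$ has the form printed there. It gives $\Theta_{(u_ju_k)}=-\delta\Omega_{jk}$ for the normalized differentials $u_j$ and the period matrix $\Omega$. The coordinate expression in the introduction of \cite{Klimov} has the opposite sign, which only replaces $\hat G_{(Q_1)}$ by its negative. (For that expression to be the standard identification with $T^*\M$, the factor $1/(4\pi\ii)$ in the differentials $Q^{z_l}$ should be read as $1/(2\pi\ii)$.)
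\end{Remark}

We take as known Riemann's bilinear relations, Rauch's formula for the variation of $B$, the two standard descriptions \eqref{shear} and \eqref{cup} of $\Omega_G$, and the triangulation defined by a saddle-free differential. Section~\ref{s2} collects facts about periods on $\Ch$. Theorem~\ref{T1} is proved in Section~\ref{s3} and Theorem~\ref{T2} in Section~\ref{s4}. Lemmas~\ref{Ltau} and~\ref{LWKB} are known facts that \cite{Klimov} uses without proof; we include short proofs for completeness.

\section{Periods on the canonical cover}\label{s2}

\subsection{Bilinear relations}

For odd closed 1-forms on $\Ch$ put
\[
\langle\alpha,\beta\rangle=\sum_k\bigg(\oint_{b_k^-}\alpha\oint_{a_k^-}\beta-\oint_{a_k^-}\alpha\oint_{b_k^-}\beta\bigg).
\]
In $\langle\alpha,\delta\beta\rangle$ the differential $\delta$ acts on the periods of $\beta$; thus $\theta_{\rm hom}=\langle v,\delta v\rangle$. We use Riemann's bilinear relations \cite[Chapter~III]{FK} in two forms. If $\alpha$, $\beta$ are smooth, then $\alpha\wedge\beta$ descends to $\C$ and
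\begin{equation}\label{R1}
\langle\alpha,\beta\rangle=-\frac12\int_{\Ch}\alpha\wedge\beta=-\int_\C\alpha\wedge\beta .
\end{equation}
Next, let $\alpha$, $\beta$ be holomorphic except for poles at the $x_i$, which are residueless by oddness, and at most simple poles at $z_j^{(1)}$, $z_j^{(2)}$ with residues $\pm\alpha_j$ and $\pm\beta_j$. Then
\begin{equation}\label{R2}
\langle\alpha,\beta\rangle=\pi\ii\sum_i\res_{x_i}\Big(\alpha\int^x\beta\Big)+\pi\ii\sum_j\intj(\alpha_j\beta-\beta_j\alpha)+c .
\end{equation}
Here $c$ is bilinear in $(\alpha_j)$ and $(\beta_j)$, with coefficients depending only on the topology of the contours. In particular, $c=0$ if one of the differentials has no residues.

\subsection{Variations in the flat coordinate}

Let $\C^\circ$ be the complement of the \emph{special points} $x_i$, $z_j$. On $\C^\circ$ we use the flat coordinate $z=\int^xv$. Near the special points there are coordinates $\xi$, holomorphic in the moduli, in which $Q=\frac94\xi(\dd\xi)^2$ and $Q=r_j^2\xi^{-2}(\dd\xi)^2$, respectively. In them $S_v$ equals $-\frac58\xi^{-2}(\dd\xi)^2$ and $\frac12\xi^{-2}(\dd\xi)^2$. Hence $q$ is holomorphic at $z_j$ and, with $s=\xi^{1/2}$,
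\begin{equation}\label{local}
q(z_j)=-\frac1{4r_j^2};\qquad \int_{x_i}^xv=s^3,\quad q=\frac{5}{36s^6}+O\big(s^{-2}\big)\quad\text{near }x_i .
\end{equation}

Call a smooth local trivialization of the family of surfaces over $\Qr$ \emph{adapted} if the complex structure and $Q$ do not vary on small discs around the special points. To construct one, identify the discs by means of $\xi$ and extend by a partition of unity. It lifts to the covers. Let $\partial_X$ be the derivative along a tangent vector $X$ in such a trivialization. Then
\begin{equation}\label{dv}
\partial_Xv=f_X\,\dd z+\mu_X\,\dd\bar z
\end{equation}
is a smooth odd closed form on $\Ch$ that vanishes on the discs. Since $v$ has type $(1,0)$ on every surface of the family, $\mu_X$ is a Beltrami differential representing the projection of $X$ to $\M$.

If $P$ has at most simple poles at the $z_j$, then $P/v$ is holomorphic on $\Ch$. So \eqref{Theta}, \eqref{R1} and \eqref{dv} give
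\begin{equation}\label{pair}
\langle P/v,\delta v\rangle=\Theta_{(P)} .
\end{equation}

We also need a local formula. Where the complex structure is constant to first order, $\partial_Xz$ is a holomorphic function with derivative $f_X$. There $\partial_XS_v=(\partial_z^2f_X)v^2$, and therefore
\begin{equation}\label{dqv}
\partial_X(qv)=\frac{\partial_XS_B}{2v}-qf_Xv-\frac12\,\dd(\partial_zf_X).
\end{equation}

\subsection{Bergman tau-function}

The tau-function \cite{KK,BK} is determined on $\Qr$, up to a constant factor, by
\begin{equation}\label{tau}
12\pi\ii\,\delta\log\tau_B=\langle qv,\delta v\rangle .
\end{equation}
Its existence amounts to the following statement.

\begin{Lemma}\label{Ltau}
The form $\langle qv,\delta v\rangle$ is closed.
\end{Lemma}

\begin{proof}
On the discs $\partial_X(qv)=\partial_XS_B/(2v)$ is holomorphic. By \eqref{R1} we must show that $\int_{\C}\partial_X(qv)\wedge\partial_Yv$ is symmetric in $X$, $Y$. It depends only on periods, so we may use different trivializations for $X$ and $Y$.

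We first make the supports of $\mu_X$ and $\mu_Y$ disjoint. Let $k$ be an odd smooth function on $\Ch$, locally constant near the special points. Composing with the flow $\dot z=k$ keeps a trivialization adapted and adds $\dd k$ to $\partial_Xv$. So $\partial_Xv$ can be any odd form in its cohomology class that vanishes near the special points. Represent this class by an odd differential $\omega$ of the second kind with its only pole at $x_1$. Write $\omega=\dd h$ on the discs, with $h$ odd, and take $\partial_Xv=\omega-\dd(\chi h)$. Here $\chi$ is a function on $\C$ supported in the discs and equal to $1$ near their centres. Now $\mu_X$ is supported in the annuli where $\dd\chi\ne0$, and we choose disjoint annuli for $X$ and $Y$.

On the support of $\mu_Y$ use \eqref{dqv}. Elsewhere only the $(0,1)$-part $q\mu_X\dd\bar z$ of $\partial_X(qv)$ contributes. Hence
\[
\partial_X(qv)\wedge\partial_Yv=\Big[\tfrac12\mu_Y\,\partial_XS_B-q(f_X\mu_Y+f_Y\mu_X)-\tfrac12\mu_Y\,\partial_z^2f_X\Big]\dd z\wedge\dd\bar z .
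\]
The middle term is symmetric. By Rauch's formula \cite{Fay}, off the support of $\mu_X$ the variation $\partial_XB(x,x')$ is a universal constant times $\int_{y\in\C}B(x,y)B(y,x')\mu_X(y)$. So the first term integrates to a multiple of $\iint B(x,y)^2\mu_Y(x)\mu_X(y)$, which is symmetric. Finally, $\partial_z\mu_Y=\partial_{\bar z}f_Y$ because \eqref{dv} is closed. Integration by parts turns $\int\mu_Y\partial_z^2f_X$ into $\int f_Y\partial_z\partial_{\bar z}f_X$, which is symmetric too.
\end{proof}

\section{Monodromy map}\label{s3}

\subsection{Goldman form as a pairing of periods}

Let $\nabla=\dd-\A$ be a family of flat connections on a fixed bundle over a punctured surface, with local monodromies in fixed conjugacy classes. The twisted cohomology class of $\partial_X\A$ then has a compactly supported representative $\eta_X$, and the Goldman form is the cup product \cite{G84,G86,GHJW}
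\begin{equation}\label{cup}
\Omega_G(X,Y)=\int\tr(\eta_X\wedge\eta_Y)=\int\tr(\eta_X\wedge\partial_Y\A).
\end{equation}
By Stokes' theorem the choice of representatives is immaterial. They can be chosen to vanish near any finite set, so we may compute on $\C^\circ$.

Following \cite{BKN,BK}, put $\varphi=\phi\sqrt v$. Equation \eqref{eq} says that the column $(\varphi,\partial_z\varphi)^{\rm T}$ is flat for
\begin{equation}\label{system}
\A=\begin{pmatrix}0&v\\ w&0\end{pmatrix},\qquad w=v-\frac{S-S_v}{2v}.
\end{equation}
The change $z\mapsto-z$ acts on this column by the constant matrix $\pm\operatorname{diag}(\ii,-\ii)$. In an adapted trivialization, \eqref{system} is therefore a family of flat connections on a fixed ${\rm PSL}(2,\mathbb C)$ bundle over $\C^\circ$.

\begin{Proposition}\label{key}
One has $\F_{(S)}^*\Omega_G=-\delta\langle w,\delta v\rangle$.
\end{Proposition}

\begin{proof}
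On each punctured disc pass to the frame $(\phi,\partial_\xi\phi)$ of the coordinate $\xi$. The gauge transformation is built from $v/\dd\xi$, so it is independent of the moduli. In this frame the only nonzero entry of $\partial_Y\A$ is the lower left one, $-\frac12\partial_YS(\xi)\,\dd\xi$.

Take solutions $\phi_1$, $\phi_2$ with Wronskian matrix $\Phi$, $\det\Phi=1$, depending smoothly on the moduli. At $x_i$ they are holomorphic. At $z_j$ take the Frobenius solutions, which are $\xi^{\lambda_j}$ and $\xi^{1-\lambda_j}$ times holomorphic functions. The local monodromy of $\Phi$ does not vary, so $\varepsilon=(\partial_X\Phi)\Phi^{-1}$ is single-valued, and $\nabla\varepsilon=\partial_X\A$. The 1-form
\[
\tr(\varepsilon\,\partial_Y\A)=-\tfrac12(\phi_1\partial_X\phi_2-\phi_2\partial_X\phi_1)\,\partial_YS(\xi)\,\dd\xi
\]
is holomorphic on the whole disc. Indeed, at $x_i$ both factors are holomorphic, while at $z_j$ the first is $O(\xi)$ and the second is $O(\xi^{-1})$.

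Let $\chi$ be supported in the discs and equal to $1$ near their centres. Put $\eta_X=\partial_X\A-\nabla(\chi\varepsilon)$ in \eqref{cup}. The second summand contributes $-\int_\C\dd\big(\chi\tr(\varepsilon\,\partial_Y\A)\big)=0$. Thus
\[
\F_{(S)}^*\Omega_G(X,Y)=\int_{\C^\circ}\tr(\partial_X\A\wedge\partial_Y\A)
=\int_\C(\partial_Xw\wedge\partial_Yv-\partial_Yw\wedge\partial_Xv).
\]
The form $\partial_Xw$ is smooth on $\Ch$, since on the discs it equals $-\partial_XS/(2v)$. By \eqref{R1} the right-hand side is $-\langle\partial_Xw,\partial_Yv\rangle+\langle\partial_Yw,\partial_Xv\rangle$, as required.
\end{proof}

\subsection{Admissible projective connections}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $w=v-qv-(S-S_B)/(2v)$, formula \eqref{pair} gives
\[
\langle w,\delta v\rangle=\theta_{\rm hom}-\langle qv,\delta v\rangle-\tfrac12\Theta_{(S-S_B)} .
\]
Apply $-\delta$. Proposition~\ref{key} and Lemma~\ref{Ltau} yield \eqref{main}. The projection $\Qr\to\M$ is a submersion with dense image, so $\delta\Theta_{(S-S_B)}$ vanishes on $\Qr$ exactly when it vanishes on $\M$.
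\end{proof}

\section{WKB expansion of the generating function}\label{s4}

The first assertion of Theorem~\ref{T2} is Theorem~\ref{T1} for $S=S_B-2Q_1/\hbar$. For the expansion we absorb $\hbar Q_1$ into $Q$. This substitution is due to Klimov, who also suggested that $G_1$ could be found by varying the tau-function \cite[Proposition~4.5 and the closing paragraph]{Klimov}. It leaves only the case $Q_1=0$ of the WKB approximation, which we need uniformly in the moduli.

\subsection{WKB approximation of the shear coordinates}\label{s41}

A saddle-free $Q$ defines an ideal triangulation of $\C$ whose edges are horizontal trajectories, with one zero in each triangle \cite{GMN}. It is stable under small deformations of $(\C,Q)$. Number the vertices of the quadrilateral around an edge $e$, lifted to the universal cover of the punctured surface, cyclically by $1,\dots,4$. Let $\varphi_a$ be the solution that decays along the trajectories going to the vertex $a$, and let $W_{ab}$ be the Wronskian of $\varphi_a$, $\varphi_b$. Let $l_e$ be the suitably oriented lift to $\Ch$ of the loop around the two zeroes in the quadrilateral. Then
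\begin{equation}\label{cross}
\exp\rho_{l_e}=\pm\frac{W_{12}W_{34}}{W_{23}W_{41}},
\end{equation}
and $\rho_l$ is extended linearly to all odd cycles $l$. As in \cite{BK,Klimov}, constants in $\pi\ii\mathbb Z$ are dropped from $\rho_{l_e}$.

For fixed $(\C,Q)$ the next lemma is contained in \cite{BK}; see also \cite{All}. We use the Wronskian argument of \cite{GMN}, which makes the uniformity visible.

\begin{Lemma}\label{LWKB}
Let $Q_1=0$ and $\sigma=\hbar^{-1}-\hbar q/2$. Then $\rho_l=\oint_l\sigma v+O(\hbar^3)$, locally uniformly in $(\C,Q)$.
\end{Lemma}

\begin{proof}
In the flat coordinate the equation is $\varphi''=(\hbar^{-2}-q)\varphi$. Take a horizontal ray issuing from the vertex $a$ and staying away from the zeroes. Let $v_a=\dd z$ be the branch of $v$ for which $\operatorname{Re}z\to-\infty$ at $a$. The functions $q$, $q'$, $q''$ are bounded on the ray, so the substitution $\varphi'/\varphi=\sigma-\sigma'/(2\sigma)+y$ gives
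\[
y'+2y/\hbar=O\big(\hbar^2\big)+O(\hbar)y-y^2 .
\]
On bounded functions on the ray, $\partial_z+2/\hbar$ has an inverse of norm $\hbar/2$. The contraction principle gives a solution $y=O(\hbar^3)$, and the corresponding $\varphi$ decays at $a$. Hence $\psi_a=\sigma^{1/2}\varphi_a$ satisfies
\begin{equation}\label{psi}
\dd\log\psi_a=\big(\sigma+O\big(\hbar^3\big)\big)v_a .
\end{equation}

Fix a point $p_{ab}$ on each side of the quadrilateral. There $v_a=-v_b$, so $W_{ab}=\pm2(\psi_a\psi_b)(p_{ab})\big(1+O(\hbar^4)\big)$. Up to sign and a factor $1+O(\hbar^4)$, the cross-ratio \eqref{cross} is therefore
\[
\frac{\psi_1(p_{12})}{\psi_1(p_{41})}\,\frac{\psi_2(p_{12})}{\psi_2(p_{23})}\,\frac{\psi_3(p_{34})}{\psi_3(p_{23})}\,\frac{\psi_4(p_{34})}{\psi_4(p_{41})}.
\]
Compute each factor by integrating \eqref{psi} along the boundary of the quadrilateral, cutting off the corner inside a fixed small disc around the pole. The four arcs form a loop around the two zeroes, along which $v_1,-v_2,v_3,-v_4$ join into one branch of $v$. This gives the formula for $l_e$. All the bounds persist under small deformations of $(\C,Q)$.
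\end{proof}

By Cauchy's estimates the expansion can be differentiated in the moduli. For $Q_1=0$ we obtain
\begin{equation}\label{thetaG}
\F_{(S_B)}^*\theta_G=\hbar^{-2}\theta_{\rm hom}+\delta E+O\big(\hbar^2\big),\qquad
\delta E=-\tfrac12\langle v,\delta(qv)\rangle-\tfrac12\langle qv,\delta v\rangle,
\end{equation}
where, by \eqref{tau},
\begin{equation}\label{E}
E=-12\pi\ii\log\tau_B-\tfrac12\langle v,qv\rangle .
\end{equation}
Comparing the leading term of \eqref{thetaG} with \eqref{main} also confirms that \eqref{shear} and \eqref{cup} use the same sign and scale for $\Omega_G$.

\subsection{Translation by $Q_1$}

Let $\Hh_t(\C,Q)=(\C,Q+tQ_1)$ and $v_t^2=Q+tQ_1$. For small $t$ this is a local map of $\Qr$ to itself over $\M$. We write a dot for $\partial_t$. The differential $\dot v_t=Q_1/(2v_t)$ is holomorphic, so skew-symmetry of the pairing, \eqref{pair} and \eqref{R2} give
\[
\partial_t\langle v_t,\delta v_t\rangle=2\langle\dot v_t,\delta v_t\rangle+\delta\langle v_t,\dot v_t\rangle
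=\Theta_{(Q_1)}+\delta\sum_j\pi\ii r_j\intj\dot v_t .
\]
Integrating in $t$, we find
\begin{equation}\label{flow}
\Hh_t^*\theta_{\rm hom}-\theta_{\rm hom}=\delta\bigg[t\,\hat G_{(Q_1)}+\sum_j\pi\ii r_j\intj(v_t-v)\bigg].
\end{equation}
Here the projections of the contours to $\C$ are kept fixed. The function $Q_1/Q$ is bounded on them and vanishes at their ends, so the binomial series of $v_t-v=v\big((1+tQ_1/Q)^{1/2}-1\big)$ can be integrated term by term.

Equation \eqref{eqh} at $(\C,Q)$ is the equation with $Q_1=0$ at $\Hh_\hbar(\C,Q)$. Since \eqref{thetaG} is locally uniform, we may pull it back by $\Hh_\hbar$. Together with \eqref{flow} this gives
\begin{equation}\label{G}
\mathcal G_B(\hbar)=\frac{\hat G_{(Q_1)}}{\hbar}
+\sum_{k=1}^3\hbar^{k-2}\binom{\frac12}{k}\sum_j\pi\ii r_j\intj\frac{Q_1^k}{v^{2k-1}}
+E+\hbar\dot E+O\big(\hbar^2\big),
\end{equation}
where $\dot E=\partial_t(E\circ\Hh_t)|_{t=0}$.

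\subsection{Terms $G_{-1}$, $G_0$ and $G_1$}

The coefficient of $\hbar^{-1}$ in \eqref{G} is $G_{-1}$.

For $G_0$, apply \eqref{R2} to $\langle v,qv\rangle$. By \eqref{local} the residues at the $x_i$ are numerical constants, and $qv$ has residue $-1/(4r_j)$ at $z_j^{(1)}$. Hence
\[
\langle v,qv\rangle=\sum_j\pi\ii r_j\intj\bigg(qv+\frac{v}{4r_j^2}\bigg)+{\rm const}.
\]
With \eqref{E} and \eqref{G} this gives $G_0$.

For $G_1$, put $u=Q_1/v$, so that $\dot v=u/2$. The flow $\Hh_t$ fixes $\C$ and $S_B$. By \eqref{dqv}, the derivative of $qv$ is $-qu/2$ plus an exact form. Evaluating the form $\delta E$ of \eqref{thetaG} on the flow, we get
\[
\dot E=\tfrac14\langle v,qu\rangle-\tfrac14\langle qv,u\rangle .
\]
Near $x_i$ the odd differential $u$ has an expansion $\big(c_i+R_is^2+O(s^4)\big)\dd s$, where $R_i=\res_{x_i}\big(u/\int_{x_i}^xv\big)$. By \eqref{local},
\[
\res_{x_i}\Big(v\int^xqu\Big)=-\res_{x_i}\big(s^3qu\big)=-\frac5{36}R_i,\qquad
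\res_{x_i}\Big(qv\int^xu\Big)=\frac5{12}\cdot\frac{R_i}{3}=\frac5{36}R_i .
\]
Neither $u$ nor $qu$ has residues, so \eqref{R2} yields
\[
\dot E=-\frac{5\pi\ii}{72}\sum_iR_i+\sum_j\frac{\pi\ii r_j}{4}\intj qu+\sum_j\frac{\pi\ii}{16r_j}\intj u .
\]
Adding the term $k=3$ of \eqref{G} gives $G_1$ and completes the proof of Theorem~\ref{T2}.\qed

\end{document}
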